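\documentclass[aps,preprint,prb,amsmath]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Number statistics determine driven-dissipative Bose-Hubbard systems up to the repulsive-attractive symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The steady-state boson number statistics of the driven-dissipative Bose-Hubbard model are known to survive a joint reversal of the interactions, hoppings and detunings. Here we prove a converse. We consider any finite connected lattice in which every site is driven and the interactions share one sign, with arbitrary disorder, hopping phases and loss rates, and with no truncation of the Fock space. At all but finitely many drive frequencies, the equal-time number distribution over any interval of drive strengths determines the model within this class, up to local phases, the unit of frequency and the known sign reversal. A repulsive lattice therefore has exactly one attractive counterpart with the same drive and the same statistics. The proof rests on an asymptotic formula for the multiphoton amplitudes that holds at any hopping strength.
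\end{abstract}

\maketitle

\section*{Introduction}

Coherently driven arrays of lossy nonlinear resonators are described by the driven-dissipative Bose-Hubbard model (DDBHM), and their non-equilibrium steady state (NESS) is commonly probed by counting bosons. Gangat, McCulloch and Kao \cite{GMK} showed that such counting cannot detect a joint reversal of the interactions, hoppings and detunings. Li and Koch \cite{LK} found the same mapping independently, and they credit Dykman with the single-oscillator case. Zheng and Yang \cite{ZY} later gave a general criterion in terms of an antiunitary operator, extending a theorem for closed systems \cite{YSZ}. All of these are sufficient conditions. The evidence for necessity in Ref.~\onlinecite{GMK} is numerical: in two trimers, one partial reversal changes the density. To our knowledge it has remained open whether other changes of the parameters can also be invisible. Existing identification methods for open systems do not decide this, because they treat linear networks \cite{GY,Ma} or use observables that are not diagonal in the number basis \cite{GK,Bairey}.

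Here we turn the symmetry into a necessary and sufficient condition for purely repulsive or purely attractive lattices driven on every site. Outside a finite set of drive frequencies, two such lattices have the same number statistics over a sweep of the drive only if they differ by the sign reversal, a gauge transformation and a change of units. The comparison includes arbitrary changes of magnitudes, phases, loss rates and the hopping graph. The difficulty is that number statistics contain no phases, and no solution for the NESS of a general lattice is known. We overcome it by finding the asymptotic form of the amplitudes for many bosons, from which the parameters can be read off.

\section*{Model}

On $N$ sites, in the frame of the drive and with $\hbar=1$, the master equation is
\begin{align}
\dot\rho&=\mathcal L\rho=-i[H_0+\Omega(V+V^\dagger),\rho]+\sum_j\gamma_j\Big(b_j\rho b_j^\dagger-\tfrac12\{b_j^\dagger b_j,\rho\}\Big),\label{eom}\\
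H_0&=\sum_{j,k}h_{jk}b_j^\dagger b_k+\sum_j\frac{U_j}{2}b_j^{\dagger2}b_j^2,\qquad V^\dagger=\sum_jf_jb_j^\dagger .\nonumber
\end{align}
The Hermitian matrix $h$ contains the detunings $h_{jj}=\Delta_j=\omega_j-\omega_d$ and the hoppings $h_{jk}=-J_{jk}$. The drive has frequency $\omega_d$, real strength $\Omega$ and complex profile $f$. All loss rates $\gamma_j$ are positive. We call $\theta=(h,U,f,\gamma)$ a \emph{model}, and we call it \emph{definite} if the $U_j$ are all positive or all negative.

The NESS $\rho_\infty$ is the density matrix that solves $\mathcal L\rho=0$ in the Fock basis. It exists and is unique by Proposition~\ref{p1} below. For $n=(n_1,\dots,n_N)$ we write
\[
P_\Omega(n)=\langle n|\rho_\infty|n\rangle,\qquad L=|n|=\sum_jn_j .
\]
The distribution $P_\Omega$ contains all local number distributions and all equal-time number correlators. Three operations preserve it:
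\begin{itemize}
\item[(G)] gauge transformations, $h_{jk}\to e^{i(\alpha_j-\alpha_k)}h_{jk}$ and $f_j\to e^{i\alpha_j}f_j$;
\item[(S)] changes of the unit of frequency, $\theta\to c\,\theta$ with $c>0$;
\item[(I)] sign inversion, $(h,U,f,\gamma)\to(-h^*,-U,f^*,\gamma)$.
\end{itemize}
The last is the symmetry of Refs.~\onlinecite{GMK,LK}. It follows by taking the complex conjugate of Eq.~\eqref{eom} and then replacing $b_j$ by $-b_j$. Models related by a combination of these operations are called \emph{equivalent}.

\begin{theorem}
For each $N$ there are integers $L_N$ and $E_N$ with the following property. Let $\theta$ be a definite model with a connected hopping graph and with all $f_j\neq0$. At every drive frequency $\omega_d$, with at most $E_N$ exceptions, the following are equivalent for every definite model $\theta'$ on the same sites:
\begin{itemize}
\item[(a)] $\theta'$ is equivalent to $\theta$;
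\item[(b)] $P'_\Omega=P_\Omega$ for all real $\Omega$;
\item[(c)] for infinitely many $\Omega$ in some bounded interval, $P'_\Omega(n)=P_\Omega(n)$ whenever $|n|\le L_N$.
\end{itemize}
\end{theorem}

The exceptional frequencies do not depend on $\theta'$, and the interval in (c) may be short and may lie at strong drive. The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are the known symmetry. We prove (c)$\Rightarrow$(a).

\section*{Asymptotic Analysis}

This section states three propositions, which are proved in the Methods. Put
\[
a_j=U_j/2,\qquad A=h-\tfrac i2\operatorname{diag}(\gamma_j),
\]
and let $e_j$ be the unit vectors. Define the multiphoton amplitudes by $\phi(0)=1$ and
\begin{equation}
\sum_jn_j\Big[a_j(n_j-1)\phi(n)+\sum_kA_{jk}\phi(n-e_j+e_k)+f_j\phi(n-e_j)\Big]=0 .\label{rec}
\end{equation}
This is the standard weak-drive recursion \cite{CBR,Lu}. It has a unique solution because the losses are positive. We write $n!=\prod_jn_j!$ and $w^n=\prod_jw_j^{n_j}$.

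\begin{proposition}\label{p1}
Every model has a unique NESS. Each $P_\Omega(n)$ is real analytic in $\Omega\in\mathbb R$, and $\Omega^{-2L}P_\Omega(n)\to|\phi(n)|^2/n!$ as $\Omega\to0$.
\end{proposition}

A sweep of the drive therefore determines $|\phi|$. By (I) and (G), any definite model can be \emph{normalized} so that
\[
a_j>0,\qquad f_j=-a_jw_j,\qquad w_j\ge0 .
\]
If all $w_j>0$, define $\beta_j$ and $\mu_{jk}$ by
\begin{equation}
a_j(1+\beta_j)=\Delta_j-\frac{i\gamma_j}2+\sum_{k\ne j}h_{jk}\frac{f_k}{f_j},\qquad
\mu_{jk}=\frac{h_{jk}w_k}{|f_j|}\quad(j\ne k),\qquad\mu_{jj}=0 .\label{bm}
\end{equation}
For $n$ with positive entries, define $z(n)$ by
\begin{equation}
\phi(n)=\frac{w^n}{n!}\,e^{S(n)}z(n),\qquad S(n)=-\sum_j\beta_j\log n_j-\sum_{j,k}\mu_{jk}\frac{n_j}{n_k}.\label{ansatz}
\end{equation}
A \emph{cone} is a set $\{n:\ n_j\ge cL\text{ for all }j\}$ with $c>0$. Constants in estimates may depend on the cone. We use the operators
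\[
\nabla_jg(n)=g(n)-g(n-e_j),\qquad\mathcal D=\sum_ja_jn_j^2\nabla_j,\qquad D=\sum_ja_jn_j^2\frac{\partial}{\partial n_j}.
\]

\begin{proposition}\label{p2}
Consider a normalized model with all $w_j>0$.

(a) There is a constant $C$ such that $z=C+O(L^{-1/2})$ and $\nabla_jz=O(L^{-3/2})$ in every cone.

(b) As a function of $\omega_d\in\mathbb R$, the constant $C$ has only isolated zeros.

(c) If $C\ne0$, then $\mathcal D\log|z|=\re R+O(L^{-1/2})$ in every cone, where
\begin{gather}
R=\sum_j\Big\{\frac{a_j}2\big[\beta_j-2Y_j+(Y_j-\beta_j)^2-X_j^2\big]+Z_j(1+\beta_j+X_j-Y_j)\Big\},\label{R}\\
X_j=\sum_k\mu_{jk}\frac{n_j}{n_k},\qquad Y_j=\sum_k\mu_{kj}\frac{n_k}{n_j},\qquad Z_j=\sum_ka_k\mu_{kj}\frac{n_k^2}{n_j^2}.\nonumber
\end{gather}
\end{proposition}

The drive frequency of $\theta'$ is unrestricted in the theorem. The next statement shows that it needs no separate condition.

\begin{proposition}\label{p3}
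Suppose that two normalized models have $w_j'=w_j>0$ for all $j$ and $|\phi'|=|\phi|$. If $C\ne0$, then $C'\ne0$.
\end{proposition}

\section*{Results}

Let $\theta$ and $\theta'$ be as in the theorem, and normalize both. In the first two subsections we prove that
\begin{equation}
C\ne0\ \text{ and }\ |\phi'(n)|=|\phi(n)|\text{ for all }n\quad\Longrightarrow\quad\theta'=c\,\theta\text{ for some }c>0 .\label{claim}
\end{equation}
The third subsection deduces the theorem.

We begin with the quantities fixed by the leading asymptotics. Let $L\to\infty$ with $n/L\to x$, where all $x_j>0$. Proposition~\ref{p2}(a) gives
\[
|\phi(n-e_j)/\phi(n)|\sim n_j/w_j,\qquad|\phi(n-e_j+e_k)/\phi(n)|=O(1),
\]
and the same holds for $\phi'$. Divide the recursion for $\phi'$ by $L^2\phi'(n)$ and pass to a convergent subsequence. We find that $\sum_ja'_jx_j^2$ is a sum of $N$ complex numbers with moduli $|f'_j|x_j^2/w_j$. Letting $x\to e_j$ gives $a_j'=|f'_j|/w_j$. Thus $w'=w$, and Proposition~\ref{p3} gives $C'\ne0$.

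It follows that $\re(S-S')=\log|z'/z|$ tends to $\log|C'/C|$ along every positive rational ray. Under $n\to tn$ this function changes by a fixed multiple of $\log t$, so it is constant. The functions $1$, $\log n_j$ and $n_j/n_k$ ($j\ne k$) are linearly independent. Hence
\begin{equation}
w'=w,\qquad\re\beta'=\re\beta,\qquad\re\mu'=\re\mu,\qquad|z'|=|z| .\label{lead}
\end{equation}

\subsection{Real hopping}

Suppose first that $h$ and $h'$ are real, as they are for homogeneously driven chains with real hopping. Then $\mu'=\mu$. On every bond,
\begin{equation}
\frac{|\mu_{jk}|}{|\mu_{kj}|}=\frac{w_k|f_k|}{w_j|f_j|}.\label{ratio}
\end{equation}
Since the graph is connected, $f'$ is proportional to $f$. We use (S), which leaves $\phi,w,\beta$ and $\mu$ unchanged, to arrange $f'=f$ and hence $a'=a$. Equations \eqref{bm} and \eqref{lead} now give $h'=h$.

It remains to compare the losses. The following argument uses only the equality of the two Hamiltonians, and it applies to complex $h$ as well. Let $\Gamma=\sum_j\gamma_jb_j^\dagger b_j$ and $\psi_p=\sum_{|n|=p}\phi(n)|n\rangle/\sqrt{n!}$. Equation \eqref{rec} is then
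\begin{equation}
(H_0-\tfrac i2\Gamma)\psi_p=-V^\dagger\psi_{p-1},\qquad\psi_0=|0\rangle .\label{vec}
\end{equation}
Suppose that $\psi'_{p-1}=\psi_{p-1}$, and put $\xi=\psi_p-\psi_p'$. Then $H_0\xi=\frac i2(\Gamma\psi_p-\Gamma'\psi'_p)$. Since $\langle\xi,H_0\xi\rangle$ is real,
\[
0=\re\langle\xi,\Gamma\psi_p-\Gamma'\psi_p'\rangle=\tfrac12\langle\xi,(\Gamma+\Gamma')\xi\rangle .
\]
The second equality holds because $\Gamma$ and $\Gamma'$ are diagonal and the Fock components of $\psi_p$ and $\psi_p'$ have equal moduli. Hence $\xi=0$.

By induction $\phi'=\phi$, and Eq.~\eqref{vec} gives $\phi(n)\sum_j(\gamma_j-\gamma_j')n_j=0$. Since $\phi(n)\ne0$ for all large $n$ in a cone, $\gamma'=\gamma$.

\subsection{Complex hopping}

For general $h$ and $h'$, the imaginary parts come from Proposition~\ref{p2}(c). The operators $n_j^2\nabla_j$ act on different variables, so $\mathcal D$ and $\mathcal D'$ commute. Applying this to $\log|z|=\log|z'|$ gives
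\[
\mathcal D'\big(\re R+o(1)\big)=\mathcal D\big(\re R'+o(1)\big).
\]
Multiply by $T^{-N-1}\chi(n/T)$, where $\chi$ is smooth with compact support in the open positive orthant. Sum by parts and let $T\to\infty$. Since $R$ and $R'$ are homogeneous of degree zero and $\chi$ is arbitrary, we obtain an identity of Laurent polynomials,
\begin{equation}
D'\re R=D\re R' .\label{compat}
\end{equation}

Fix $k$ and let $y=\sum_j\mu_{jk}n_j$, which does not involve $n_k$. The terms of $R$ of order $n_k^{-3}$ are $-Z_kY_k=-\frac12n_k^{-3}D(y^2)$, and no lower power of $n_k$ occurs. Neither $D$ nor $D'$ lowers the power of $n_k$, so Eq.~\eqref{compat} implies
\[
DD'\re(y^2-y'^2)=0 .
\]
For a quadratic form $F$, the coefficient of $n_j^3n_l$ in $DD'F$ is a positive multiple of the coefficient of $n_jn_l$ in $F$. Thus $\re y'^2=\re y^2$. Since $\re y'=\re y$, there is a sign $\epsilon_k=\pm1$ such that
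\begin{equation}
\im\mu'_{jk}=\epsilon_k\im\mu_{jk}\qquad\text{for all }j .\label{signs}
\end{equation}
In particular $|\mu'_{jk}|=|\mu_{jk}|$. By Eq.~\eqref{ratio} we can again arrange $f'=f$ and $a'=a$, and then $\re h'=\re h$.

Now $\mathcal D'=\mathcal D$, so $\re R'=\re R$. For $j\ne k$, the coefficient of $n_j^2/n_k^2$ in $R$ is
\[
\tfrac12(a_k-a_j)\mu_{jk}^2+a_j\mu_{jk}(1+\beta_k).
\]
Comparing real parts gives $\im\mu'_{jk}\im\beta'_k=\im\mu_{jk}\im\beta_k$.

Suppose that column $k$ of $\im h$ is nonzero and that $\epsilon_k=-1$. Then $\im\beta_k'=-\im\beta_k$. By Eq.~\eqref{signs} and Hermiticity, row $k$ of $\im h$ also changes sign. Adding the imaginary parts of the first equation in \eqref{bm} for the two models gives $\gamma_k+\gamma'_k=0$, which is impossible. Therefore $h'=h$. The argument following Eq.~\eqref{vec} gives $\gamma'=\gamma$, and \eqref{claim} is proved.

\subsection{Finitely many probabilities and exceptional frequencies}

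By Cramer's rule, $|\phi(n)|^2=F_n(\theta)/G_n(\theta)$, where $F_n$ and $G_n$ are polynomials in the real parameters and $G_n$ does not vanish when all $\gamma_j>0$. Consider the ideal generated by the polynomials
\[
F_n(\theta)G_n(\theta')-F_n(\theta')G_n(\theta).
\]
By Hilbert's basis theorem it is generated by those with $|n|\le L_N$, for some $L_N$. Condition (c) and Proposition~\ref{p1} give $|\phi'(n)|=|\phi(n)|$ for $|n|\le L_N$, and hence for all $n$.

Let $\mathcal E$ be the set of models $\theta$ satisfying the hypotheses of the theorem for which some inequivalent definite model has the same $|\phi(n)|$ for $|n|\le L_N$. Outside $\mathcal E$, (c) implies (a). By \eqref{claim} and Proposition~\ref{p2}(b), the frequencies at which a given lattice lies in $\mathcal E$ contain no interval.

The set $\mathcal E$ is semialgebraic by the Tarski-Seidenberg theorem. In a semialgebraic family of subsets of $\mathbb R$, each member is a union of a uniformly bounded number of points and intervals \cite{BCR}. The number of exceptional frequencies is therefore at most some $E_N$. This proves the theorem. \qed

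\section*{Discussion}

For definite lattices driven on every site, and away from finitely many frequencies, sign inversion accounts for all the physical information that number statistics lose. In particular, suppose that two such models share a real drive profile. The gauge and the scale are then fixed, and their statistics agree over a sweep of the drive if and only if
\[
\gamma'=\gamma\quad\text{and}\quad(\Delta',J',U')=(\Delta,J,U)\ \text{ or }\ (-\Delta,-J^*,-U).
\]
For real nonzero $J$ this excludes the reversal of $U$ and $\Delta$ alone, the case tested numerically in Ref.~\onlinecite{GMK}. The two distributions can then coincide only at isolated drive strengths, and no retuning of the magnitudes or losses removes the difference. An attractive superconducting circuit with a given drive can thus reproduce the statistics of a repulsive lattice in exactly one way.

Interactions and connectivity cannot be omitted. For $U=0$ the NESS is a coherent state with amplitudes $-\Omega A^{-1}f$, and only their $N$ moduli are visible. The components of a disconnected lattice can be rescaled separately.

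Our proof does not cover undriven sites or interactions of mixed sign, such as those of the disordered trimer in Ref.~\onlinecite{GMK}. It gives no explicit values for $L_N$ and $E_N$ and no bound on the sensitivity to noise. We also do not know whether exceptional frequencies actually occur, or whether a single drive strength would suffice.

\section*{Methods}

\subsection{Steady State: Proof of Proposition \ref{p1}}

Uniqueness for models of this kind is discussed in Ref.~\onlinecite{Nigro}, and the use of invariant supports is standard \cite{FR}. We give a proof because we need analyticity on the untruncated space.

Let $\rho_{pq}$ be the block of $\rho$ that maps the $q$-boson space to the $p$-boson space. With $K=H_0-i\Gamma/2$, write $\mathcal L=-\mathcal K+\mathcal J+\Omega\mathcal V$, where
\[
\mathcal K\rho=i(K\rho-\rho K^\dagger),\qquad\mathcal J\rho=\sum_j\gamma_jb_j\rho b_j^\dagger,\qquad\mathcal V\rho=-i[V+V^\dagger,\rho].
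\]
On a block $(p,q)\ne(0,0)$, the map $\mathcal K^{-1}=\int_0^\infty e^{-t\mathcal K}dt$ is bounded in trace norm by $2/[\gamma_{\min}(p+q)]$.

\emph{Decay of the blocks.} Let $\rho$ be a NESS and $t_p=\tr\rho_{pp}$. Positivity gives $\|\rho_{pq}\|_1\le\sqrt{t_pt_q}$. Summing the traces of the diagonal blocks $0,\dots,p$ of $\mathcal L\rho=0$ gives
\[
\gamma_{\min}(p+1)t_{p+1}\le\tr(\Gamma\rho_{p+1,p+1})\le2|\Omega|\,\|f\|\sqrt{(p+1)t_pt_{p+1}} .
\]
Therefore
\begin{equation}
\|\rho_{pq}\|_1\le\frac{(2|\Omega|\,\|f\|/\gamma_{\min})^{p+q}}{\sqrt{p!\,q!}} .\label{tail}
\end{equation}
For any fixed $\tau>1$, every NESS thus lies in the Banach space $\mathcal B$ with norm $\sum_{p,q}\tau^{p+q}\|\rho_{pq}\|_1$.

\emph{Hermitian solutions in $\mathcal B$ are semidefinite.} The operator $G=-iK-i\Omega(V+V^\dagger)$ generates a contraction semigroup. Indeed, $-iK$ is a direct sum of dissipative matrices, and the drive term is skew-symmetric with $K$-bound zero. On the domain of $G$ we have $2\re\langle\xi,G\xi\rangle+\sum_j\gamma_j\|b_j\xi\|^2=0$. Under these conditions Davies' construction \cite{Davies} gives a strongly continuous positive contraction semigroup $T_t$ on the trace class, whose generator equals $\mathcal L$ on $|\xi\rangle\langle\xi'|$ for $\xi,\xi'$ in the domain of $G$. The generator is closed, so it equals $\mathcal L$ on $\mathcal B$.

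Let $\sigma\in\mathcal B$ be a Hermitian solution, with positive and negative parts $\sigma_\pm$. Let $\Pi$ project onto the support of $\sigma_+$. Since $T_t\sigma=\sigma$,
\[
\tr\sigma_+=\tr\Pi T_t\sigma\le\tr\Pi T_t\sigma_+\le\tr T_t\sigma_+\le\tr\sigma_+ .
\]
Hence $\tr(1-\Pi)T_t\sigma_+=0$. By positivity and continuity, $\tr(1-\Pi)T_t(|\xi\rangle\langle\xi|)=0$ for every $\xi$ in the range of $\Pi$. If $\xi$ is also in the domain of $G$, differentiation at $t=0$ gives $(1-\Pi)b_j\xi=0$. The same applies to $\sigma_-$.

Suppose that $\sigma$ has eigenvectors $\xi_\pm$ with eigenvalues of opposite signs. Their $p$-boson components are $O(\tau^{-p})$, so the last statement can be iterated. This gives $\langle b^m\xi_-,b^n\xi_+\rangle=0$ for all multi-indices $m,n$. The normally ordered series of a displacement operator converges absolutely between such vectors. Hence $\xi_-$ is orthogonal to all displacements of $\xi_+$, which contradicts the irreducibility of the displacement operators.

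\emph{Existence, uniqueness and analyticity.} Define $\mathcal T_\Omega$ on $\mathcal B$ by
\[
(\mathcal T_\Omega\rho)_{pq}=\mathcal K^{-1}(\mathcal J\rho+\Omega\mathcal V\rho)_{pq}\quad(p+q>0),\qquad(\mathcal T_\Omega\rho)_{00}=-\sum_{p\ge1}\tr\rho_{pp}.
\]
Since $\tr\mathcal L\rho=0$ on $\mathcal B$, the equation $(1-\mathcal T_\Omega)\rho=|0\rangle\langle0|$ is equivalent to $\mathcal L\rho=0$ and $\tr\rho=1$.

The $\mathcal J$ term has norm $O(\tau^{-2})$, and we choose $\tau$ to make this less than one. The $\mathcal V$ term is compact, because its blocks are finite-dimensional with norms $O((p+q)^{-1/2})$. The remaining term has rank one. Thus $1-\mathcal T_\Omega$ is Fredholm of index zero. Its kernel is spanned by traceless Hermitian solutions, which are semidefinite and hence zero.

The inverse therefore exists for every real $\Omega$, and it is analytic because $\mathcal T_\Omega$ is affine in $\Omega$. The resulting solution is Hermitian by uniqueness. It is semidefinite with trace one, so it is the NESS.

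\emph{Weak drive.} By analyticity and Eq.~\eqref{tail}, the limits $\hat\rho_{pq}=\lim_{\Omega\to0}\Omega^{-p-q}\rho_{pq}$ exist. They satisfy $\hat\rho_{00}=1$ and
\[
K\hat\rho_{pq}-\hat\rho_{pq}K^\dagger=-V^\dagger\hat\rho_{p-1,q}+\hat\rho_{p,q-1}V .
\]
By Eq.~\eqref{vec}, the unique solution is $\hat\rho_{pq}=|\psi_p\rangle\langle\psi_q|$. \qed

\subsection{A Growth Lemma}

Fix $a_j>0$. For $\zeta\ge0$ put $\Lambda=\max(\zeta,1)$ and
\[
r_j=n_j(a_jn_j+\zeta),\qquad r=\sum_jr_j,\qquad p_j=\frac{r_j}r,\qquad Qg(n)=\sum_jp_j\,g(n-e_j).
\]
The operator $Q$ describes a death process with quadratic rates, as in Kingman's coalescent \cite{Kingman}. We need to control complex perturbations of it. For a scalar or vector function $g$, let $[g]_d(n)$ be the maximum of $|g(n')|$ over $\|n'-n\|_1\le d$ and $|n'|\le|n|$. We abbreviate $[g]=[g]_4$.

\begin{lemma}
Let $0<\epsilon<1$. Every cone lies in a wider cone with the following property. Suppose that in the wider cone, for $L\ge\Lambda$,
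\begin{itemize}
\item[(i)] $g=O(1)$ on each bounded range of $L/\Lambda$;
\item[(ii)] $g=O(\lambda^L)$ for each $\lambda>1$;
\item[(iii)] $g-Qg=O\big(L^{-1}[\nabla g]+L^{-3/2}[g]+L^{-1}(L/\Lambda)^\epsilon\big)$ for large $L/\Lambda$.
\end{itemize}
Then $g=O((L/\Lambda)^\epsilon)$ in the original cone for $L\ge\Lambda$. If the hypotheses hold uniformly over a family of pairs $(g,\zeta)$, so does the conclusion.
\end{lemma}

\begin{proof}
We first remove the gradient from (iii). Fix an integer $d$. Iterate (iii) $d$ times starting from $n$, and $d-1$ times starting from $n-e_j$. Over these steps the $p_l$ change by $O_d(1/L)$. Let $k$ be multinomial with $d$ trials and probabilities $p_l(n)$. Then
\[
g(n)=\mathbb E\,g(n-k)+\text{error},\qquad g(n-e_j)=\mathbb E\Big[\frac{k_j}{d\,p_j}\,g(n-k)\Big]+\text{error},
\]
with errors $O_d\big(L^{-1}([g]_{d+5}+(L/\Lambda)^\epsilon)\big)$. We have $\mathbb E|1-k_j/(dp_j)|\le(dp_j)^{-1/2}$, and $p_j$ is bounded below in a cone. Insert the resulting bound on $\nabla g$ into (iii). Choosing first $d$ and then $L/\Lambda$ large gives
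\begin{equation}
|g-Qg|\le\frac\epsilon{4L}[g]_{d+9}+\frac\kappa L(L/\Lambda)^\epsilon\label{smooth}
\end{equation}
for some constant $\kappa$.

Next we construct a barrier. Put
\[
y_j=a_jn_j,\qquad\Sigma=\sum_jy_j,\qquad\varrho=\Sigma\sum_jy_j^{-1},\qquad\Phi=\Sigma\,(\varrho-\varrho_0).
\]
Choose $\varrho_0\ge(N+1)^2$ so that $\varrho\le\varrho_0$ on the original cone, and let the wider cone contain $\{\varrho\le\varrho_0+2\}$. From $Dy_j=y_j^2$ and $\Sigma^2/N\le\sum_jy_j^2\le\Sigma^2$ we get
\[
D\varrho\ge\Sigma(\varrho-N^2)/N,\qquad\text{and hence}\qquad D\Phi\ge\Sigma^2\quad\text{when }\varrho\ge\varrho_0-1 .
\]
The gradient of $\Phi$ is bounded in the wider cone, and $p_j=a_jn_j^2/\sum_ka_kn_k^2+O(\zeta/L)$. Therefore $\sum_jp_j\nabla_j\Phi\ge\frac12\min_ja_j$ when $|\varrho-\varrho_0|\le1$ and $L/\Lambda$ is large.

For a small fixed $\eta>0$ it follows that $Qe^{\eta\Phi}\le(1-c)e^{\eta\Phi}$ in this region, with $c>0$. Where $\varrho\le\varrho_0-1$, both $e^{\eta\Phi}$ and $Qe^{\eta\Phi}$ are $O(e^{-\eta\Sigma})$. Hence, for $\varrho\le\varrho_0+1$ and large $L/\Lambda$, the function $W=(L/\Lambda)^\epsilon+e^{\eta\Phi}$ satisfies
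\[
W-QW\ge\frac\epsilon{2L}(L/\Lambda)^\epsilon+ce^{\eta\Phi},\qquad[W]_{d+9}\le(L/\Lambda)^\epsilon+O_d(e^{\eta\Phi}).
\]
Consequently there is an $s$ such that
\begin{equation}
QW+\frac\epsilon{4L}[W]_{d+9}\le W-\frac\epsilon{4L}(L/\Lambda)^\epsilon\qquad(\varrho\le\varrho_0+1,\ L\ge s\Lambda).\label{barrier}
\end{equation}
We take $s$ large enough that all points used on the left have $\varrho\le\varrho_0+2$ and $L\ge\Lambda$, and that Eq.~\eqref{smooth} applies.

Let $M$ be the maximum of $|g|/W$ over $\varrho\le\varrho_0+2$ and $\Lambda\le L\le L_1$. If it is attained where $L<s\Lambda$, it is bounded by (i). If it is attained where $\varrho>\varrho_0+1$, it is bounded by (ii), since $W\ge e^{\eta\Sigma}$ there. Otherwise Eqs.~\eqref{smooth} and \eqref{barrier} give $M\le4\kappa/\epsilon$. These bounds do not depend on $L_1$, and $W\le2(L/\Lambda)^\epsilon$ on the original cone.
\end{proof}

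\subsection{Multiphoton Amplitudes: Proof of Proposition \ref{p2}}

To obtain (a) and (b) together, we study the model with matrix $A+\zeta$ uniformly in the extra detuning $\zeta\ge1$. The numbers $a_j$ and $w_j$ are fixed. All estimates are also uniform for $(h,\gamma)$ in compact sets with $\gamma_j>0$.

\emph{Transformation of the recursion.} Put
\[
m_j=n_j+\frac\zeta{a_j},\qquad B_{jk}=A_{jk}\frac{w_k}{w_j}-a_j\delta_{jk},\qquad\phi(n)=u(n)\prod_j\frac{w_j^{n_j}}{(1+\zeta/a_j)_{n_j}},
\]
where $(x)_l=x(x+1)\cdots(x+l-1)$. Then $r_j=a_jn_jm_j$, and Eq.~\eqref{rec} becomes
\begin{equation}
\sum_jr_j\nabla_ju+\sum_jB_{jj}n_ju+\sum_{j\ne k}B_{jk}\frac{n_jm_j}{m_k+1}\,u(n-e_j+e_k)=0 .\label{ueq}
\end{equation}
With $x_j=n_j/m_j$, define
\[
S_\zeta=-\sum_{j,k}B_{jk}\frac{a_k}{a_j^2}\Big[\frac{x_k}{x_j}\log\frac{a_jm_j}\zeta+\frac{a_jm_j}{a_km_k}-1\Big].
\]
This is a function of $n/\zeta$ that is smooth on the closed orthant and vanishes at the origin. In a cone with $L\ge\zeta$, its $n$-derivatives of order $l\ge1$ are $O(L^{-l})$. The operator $\sum_jr_j\partial_j$ sends $x_j$ to $\zeta x_j$ and $\log m_j$ to $a_jn_j$. Therefore
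\begin{equation}
\sum_jr_j\partial_jS_\zeta+\sum_{j,k}B_{jk}\frac{n_jm_j}{m_k}=0 .\label{transport}
\end{equation}
The function $v=ue^{-S_\zeta}$ has $v(0)=1$ and obeys
\begin{equation}
\sum_jr_j\nabla_jv=\sum_\nu c_\nu\,[v(n+\nu)-v(n)]+c_0v .\label{veq}
\end{equation}
Here $\nu$ runs over the steps $-e_j$ and $e_k-e_j$ with $k\ne j$ and $n_j>0$, and
\begin{gather*}
c_{-e_j}=r_j\big(e^{-\nabla_jS_\zeta}-1\big),\qquad c_{e_k-e_j}=-B_{jk}\frac{n_jm_j}{m_k+1}\,e^{S_\zeta(n-e_j+e_k)-S_\zeta(n)},\\
c_0=\sum_\nu c_\nu-\sum_jB_{jj}n_j .
\end{gather*}
Equation \eqref{transport} cancels the leading part of $c_0$. Taylor's formula then gives, for each fixed $s$,
\begin{align}
&c_\nu=O(L),\quad c_0=O(L/\zeta)&&\text{for all $n$ with }L\le s\zeta,\label{low}\\
&c_\nu=O(L),\quad\nabla c_\nu=O(1),\quad c_0=O(1),\quad\nabla c_0=O(1/L)&&\text{in cones, for }L\ge\zeta .\label{high}
\end{align}

\emph{Low boson numbers.} We claim that
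\begin{equation}
v=1+O_s(1/\zeta)\qquad\text{for }L\le s\zeta .\label{start}
\end{equation}
Let $\varepsilon_L=\max_{|n|\le L}|v-1|$, so $\varepsilon_0=0$. Divide Eq.~\eqref{veq} by $r\ge\zeta L$ and use Eq.~\eqref{low}. For some $\kappa$ depending on $s$, this gives
\[
\varepsilon_L\le\varepsilon_{L-1}+\kappa\varepsilon_L/\zeta+\kappa/\zeta^2 .
\]
For $\zeta\ge2\kappa$ we obtain $\varepsilon_L\le(1-\kappa/\zeta)^{-L}\kappa L/\zeta^2=O_s(1/\zeta)$. For $1\le\zeta\le2\kappa$ only finitely many $n$ occur, and the claim follows from continuity in the parameters.

\emph{Subexponential growth.} We next show that $u=O(\lambda^L)$ on the whole orthant, for every $\lambda>1$. For a large integer $q$, set
\[
W(n)=\lambda^L\prod_jq^{-\min(n_j,q)} .
\]
If $n_j>q$, then
\[
W(n-e_j)=\frac{W(n)}\lambda,\qquad\frac{W(n-e_j+e_k)}{m_k+1}\le\frac{W(n)}q .
\]
If $n_j\le q$, the shifted weights are at most $qW(n)$, while $r_j/r=O_q(1/L)$. Also $\sum_jB_{jj}n_j=O(r/L)$. Equation \eqref{ueq} therefore gives
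\[
\frac{|u(n)|}{W(n)}\le\Big(\frac1\lambda+O(1/q)+O_q(1/L)\Big)\max_{|n'|\le L}\frac{|u(n')|}{W(n')}.
\]
Choose $q$ and then $L_0$, independently of $\zeta$, so that the bracket is less than one for $L\ge L_0$. The maximum is then attained at a level below $L_0$, where Eq.~\eqref{start} bounds it. Since $S_\zeta=O(\log(2+L))$ in cones, we also have $v=O(\lambda^L)$ there for every $\lambda>1$.

\emph{Convergence.} Equations \eqref{veq}, \eqref{high} and \eqref{start} now verify the hypotheses of the Lemma for $v$. With $\epsilon=1/2$, it gives $v=O((L/\zeta)^{1/2})$ in every cone for $L\ge\zeta$.

We apply the Lemma a second time, to the vector $g_i=r_i\nabla_iv/\zeta$. Hypothesis (i) follows from Eq.~\eqref{start}, and (ii) follows from the bound on $v$. For (iii), apply $r_i\nabla_i/\zeta$ to Eq.~\eqref{veq}. The operators $r_j\nabla_j$ commute, so the left side becomes $r(g_i-Qg_i)$. By the discrete product rule, the right side becomes
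\begin{align*}
&\sum_\nu c_\nu\Big[\frac{r_i(n)}{r_i(n+\nu)}\,g_i(n+\nu)-g_i(n)\Big]+\frac{r_i}\zeta\sum_\nu(\nabla_ic_\nu)\big[v(n-e_i+\nu)-v(n-e_i)\big]\\
&\qquad+c_0g_i+\frac{r_i}\zeta(\nabla_ic_0)\,v(n-e_i).
\end{align*}
By Eq.~\eqref{high} this is $O\big(L[\nabla g]+[g]+L(L/\zeta)^{1/2}\big)$. Division by $r\asymp L^2$ gives (iii). We conclude that
\[
\nabla_iv=O(\zeta^{1/2}L^{-3/2})\qquad\text{in every cone, for }L\ge\zeta .
\]

Two points of a cone with boson numbers in $[L,2L]$ are joined by a lattice path of $O(L)$ steps that follows the segment between them. Summing the gradient over such paths, and over dyadic ranges of $L$, shows that $v$ has the same limit $v_\infty$ in every cone, with
\begin{equation}
v=v_\infty+O\big((\zeta/L)^{1/2}\big).\label{limit}
\end{equation}
Comparing Eqs.~\eqref{start} and \eqref{limit} at $L\asymp s\zeta$ gives $|v_\infty-1|\le O(s^{-1/2})+O_s(1/\zeta)$. Hence $v_\infty\to1$ as $\zeta\to\infty$.

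\emph{Parts (a) and (b).} Fix $\zeta$, and let $S$ and $z$ belong to the model with matrix $A+\zeta$. Then $z=v\,\Xi$, where
\[
\Xi=e^{S_\zeta-S}\prod_j\frac{n_j!}{(1+\zeta/a_j)_{n_j}} .
\]
For this model, $\mu_{jk}=B_{jk}/a_j$ for $j\ne k$, and $\beta_j=\zeta/a_j+\sum_kB_{jk}a_k/a_j^2$. Consequently, in cones,
\[
\nabla_j(S_\zeta-S)=\frac\zeta{a_jn_j}+O(L^{-2}\log L).
\]
The product in $\Xi$ contributes $\log(n_j/m_j)$ to $\nabla_j\log\Xi$, which cancels the first term. Thus $\nabla\log\Xi=O(L^{-3/2})$, and $\Xi$ converges at the rate $L^{-1/2}$ to a nonzero limit. Every model has the form $A+\zeta$ with $\zeta=1$, so (a) follows. We also see that $C\ne0$ when the detuning is large and positive.

A complex $\omega_d$ with $|\im\omega_d|<\gamma_{\min}/2$ only shifts the loss rates and keeps them positive. In this strip each $z(n)$ is holomorphic in $\omega_d$, and the convergence to $C$ is locally uniform. Hence $C$ is holomorphic and not identically zero, which proves (b).

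\emph{Part (c).} For $\zeta=0$ we have $m=n$, and the function $S$ of Eq.~\eqref{ansatz} solves Eq.~\eqref{transport}. Thus $z$ satisfies Eq.~\eqref{veq} with $\zeta=0$ and with $S$ in place of $S_\zeta$. The bounds \eqref{high} hold for large $L$. We have
\[
\pi_j:=n_j\partial_jS=Y_j-X_j-\beta_j,\qquad n_j^2\partial_j^2S=\beta_j-2Y_j .
\]
The terms of degree zero in $c_{-e_j}$ and in $c_{e_k-e_j}$ are, respectively,
\[
\frac{a_j}2\big(\beta_j-2Y_j+\pi_j^2\big),\qquad a_j\mu_{jk}\Big[\frac{n_j^2}{n_k^2}(1-\pi_k)+\frac{n_j}{n_k}\pi_j\Big].
\]
Their sum over all steps is Eq.~\eqref{R}, so $c_0=R+O(1/L)$. By (a), Eq.~\eqref{veq} becomes $\mathcal Dz=Rz+O(L^{-1/2})$. If $C\ne0$, then $\nabla_j\log|z|=\re(\nabla_jz/z)+O(L^{-3})$, and (c) follows. \qed

\subsection{The Second Model: Proof of Proposition \ref{p3}}

We have $|z'|=|z|e^{\re(S-S')}$. In every cone, $z'$ is therefore nonzero for large $L$, and $\ell=\log|z'|$ satisfies $\ell=O(\log L)$ and $\nabla\ell=O(1/L)$. Write
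\[
z'(n)/z'(n-e_j)=e^{\nabla_j\ell+i\delta_j},\qquad\delta_j\in(-\pi,\pi].
\]
Let $p_j$ and $Q$ be those of the second model at $\zeta=0$. Dividing Eq.~\eqref{veq} for $z'$ by $rz'$ gives
\begin{equation}
\sum_jp_j\big(1-e^{-\nabla_j\ell-i\delta_j}\big)=O\Big(\frac1L\max_\nu\Big|\frac{z'(n+\nu)}{z'(n)}-1\Big|+\frac1{L^2}\Big).\label{phase}
\end{equation}
The right side is $O(1/L)$. Taking real parts gives $\sum_jp_j(1-\cos\delta_j)=O(1/L)$, so $\delta_j=O(L^{-1/2})$ in every cone. This improves the right side of Eq.~\eqref{phase} to $O(L^{-3/2})$. Expanding the left side now yields
\begin{equation}
\sum_jp_j\delta_j=O(L^{-3/2}),\qquad\sum_jp_j\big(\nabla_j\ell+\tfrac12\delta_j^2\big)=O(L^{-3/2}).\label{two}
\end{equation}

Ratios of neighbouring values of $z'$ tend to one. The multilinear interpolation of $z'$ therefore has no zeros in the part $L\ge L_0$ of a given cone, for large $L_0$. This set is convex, so $z'$ has a continuous argument $\vartheta$ on it, with $\nabla_j\vartheta=\delta_j$ and $\vartheta=O(L^{1/2})$.

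Put $g_\pm=e^{\pm\vartheta-\ell}$ for $L\ge L_0$, and $g_\pm=0$ for smaller $L$. By Eq.~\eqref{two},
\[
\frac{Qg_\pm}{g_\pm}=\sum_jp_je^{\mp\delta_j+\nabla_j\ell}=1+O(L^{-3/2}).
\]
We make this construction in a sufficiently wide cone and apply the Lemma with $\epsilon=1/4$. It gives $|z'|^{-1}=\sqrt{g_+g_-}=O(L^{1/4})$ along the ray $n_1=\dots=n_N$. If $C'$ were zero, Proposition~\ref{p2}(a) would give $z'=O(L^{-1/2})$ on the same ray, a contradiction. \qed

\begin{thebibliography}{99}
\bibitem{GMK} A. A. Gangat, I. P. McCulloch and Y.-J. Kao, Symmetry between repulsive and attractive interactions in driven-dissipative Bose-Hubbard systems, arXiv:1706.07349.
\bibitem{LK} A. C. Y. Li and J. Koch, Mapping repulsive to attractive interaction in driven-dissipative quantum systems, New J. Phys. \textbf{19}, 115010 (2017); arXiv:1706.06181.
\bibitem{ZY} Y. Zheng and S. Yang, Dynamical symmetry in quantum dissipative models, arXiv:1912.05495.
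\bibitem{YSZ} J. Yu, N. Sun and H. Zhai, Symmetry protected dynamical symmetry in the generalized Hubbard models, Phys. Rev. Lett. \textbf{119}, 225302 (2017); arXiv:1708.08070.
\bibitem{GY} M. Gu\c{t}\u{a} and N. Yamamoto, System identification for passive linear quantum systems, arXiv:1303.3771.
\bibitem{Ma} R. Ma, C. Owens, A. LaChapelle, D. I. Schuster and J. Simon, Hamiltonian tomography of photonic lattices, arXiv:1607.05180.
\bibitem{GK} M. Gu\c{t}\u{a} and J. Kiukas, Equivalence classes and local asymptotic normality in system identification for quantum Markov chains, Commun. Math. Phys. \textbf{335}, 1397 (2015).
\bibitem{Bairey} E. Bairey, C. Guo, D. Poletti, N. H. Lindner and I. Arad, Learning the dynamics of open quantum systems from their steady states, New J. Phys. \textbf{22}, 032001 (2020).
\bibitem{CBR} H. J. Carmichael, R. J. Brecha and P. R. Rice, Quantum interference and collapse of the wavefunction in cavity QED, Opt. Commun. \textbf{82}, 73 (1991).
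\bibitem{Lu} Z.-G. Lu, C. Shang, Y. Wu and X.-Y. L\"u, Analytical approach to higher-order correlation functions in U(1) symmetric systems, arXiv:2305.08923.
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry} (Springer, 1998), Chap. 2.
\bibitem{Nigro} D. Nigro, On the uniqueness of the steady-state solution of the Lindblad-Gorini-Kossakowski-Sudarshan equation, arXiv:1803.06279.
\bibitem{FR} F. Fagnola and R. Rebolledo, Subharmonic projections for a quantum Markov semigroup, J. Math. Phys. \textbf{43}, 1074 (2002).
\bibitem{Davies} E. B. Davies, Quantum dynamical semigroups and the neutron diffusion equation, Rep. Math. Phys. \textbf{11}, 169 (1977).
\bibitem{Kingman} J. F. C. Kingman, The coalescent, Stochastic Process. Appl. \textbf{13}, 235 (1982).
\end{thebibliography}

\end{document}
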